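\documentclass[aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\mysection}[1]{\medskip\textit{#1.---}}
\newcommand{\Renyi}{R\'{e}nyi }
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\bg}{\mathbf{g}}
\begin{document}

\title{Wetting Transition of the \Renyi Entropy in the Active Phase
of Directed Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singularity that Harada and Kawashima observed numerically
in the second-order \Renyi entropy of (1+1)-dimensional bond directed
percolation. We prove that a transition exists for every order $q>1$ and
determine its nature. Near the percolation threshold, the \Renyi entropy
per site is exactly that of the absorbing state. The boundary of this
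frozen region is a wetting transition with loop exponent $3q/2$. It is
of first order for $q>4/3$. For $1<q\le4/3$ it is continuous, with the
exact exponent $2/(3q-2)$ and a logarithmic correction at $q=4/3$. At
$q=2$ the entanglement entropy of the probability vector jumps from zero
to a positive value. At the percolation threshold, the \Renyi entropy of
any order $q>1$ decays as the inverse width of a critical cluster. The
active-phase results rest on two properties of the steady state, proved
for all $p_c<p<1$: an interval of length $N$ is empty with probability
of order $N^{-3/2}e^{-\sigma N}$, and probabilities factorize at an
active site up to bounded factors.
\end{abstract}
\maketitle

\mysection{Introduction}
The \Renyi entropy of a nonequilibrium steady state is sensitive to rare
configurations, so its singularities need not lie on the usual phase
boundaries. It is known exactly in few cases, one being the asymmetric
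exclusion process \cite{Wood}. For $(1+1)$-dimensional directed
percolation (DP), Harada and Kawashima \cite{HK} computed the
second-order entropy with matrix product states. They found a decay
$t^{-1/z}$ at the threshold $p_c$, and a cusp at $p=0.6785(5)$ in the
active phase of bond DP. An entanglement entropy becomes nonzero at the
same point. They interpreted the cusp, for general order, as a crossing
between the contribution of the absorbing state and that of all other
states. Later work has examined the quasi-stationary distribution
\cite{LHK} and quantum states built from DP \cite{BPK}. Rigorous results
on large empty regions include exponential bounds \cite{Durrett} and,
for the contact process, stochastic domination \cite{LS} and
conditional mixing properties \cite{BF}. To our knowledge, the existence
of the entropic transition has not been proved, and the dependence of
its nature on the order has not been determined.

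In this paper we prove that the transition exists for every order $q>1$.
We also show that it is of first order, as a crossing would imply, only
for $q>4/3$. For smaller $q$ it is continuous, with an exponent that we
obtain exactly. We first define the model and the entropies. We then
state the results at $p_c$ and in the active phase, and explain their
origin. The proofs are in the appendices.

\mysection{Directed percolation}
We consider bond DP on an infinite chain, started with all sites active.
In one time step, each active site activates each of its two successors
independently with probability $p$. We write a configuration $S$ of $N$
consecutive sites as a word in the letters $0$ (empty) and $1$ (active),
and $|S|$ is its number of active sites. Its probability at time $t$ is
$P_t(S)$, and the density is $\rho_t$. We drop the index $t$ in the
steady state $t=\infty$. The active phase is $p_c<p<1$. The local
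absorbing state $0^N$ defines
\begin{equation}
u_N=P(0^N),\qquad \sigma=-\lim_{N\to\infty}N^{-1}\log u_N ,
\end{equation}
and $\sigma_t$ is defined likewise. In Ref.~\cite{HK}, $\sigma$ is
written $\sigma_0/\xi_\bot$.

The letters $c,C$ denote positive constants that may change from line to
line, and $f\asymp g$ means $cg\le f\le Cg$. They never depend on lengths
or configurations. Unless parameters are declared fixed, they are uniform
for $p$ in compact subsets of $(p_c,1)$ and for bounded $q\ge1$.

\mysection{\Renyi and entanglement entropies}
For $q>1$, let $H_q=-(q-1)^{-1}\log\sum_SP(S)^q$ and
$h_q=\lim_NH_q/N$. We measure probabilities on the scale of the absorbing
state:
\begin{equation}
W(S)=e^{\sigma N}P(S),\qquad Z_N=\sum_SW(S)^q,\qquad
\Phi=\lim_{N\to\infty}N^{-1}\log Z_N .
\end{equation}
The limit exists and is nonnegative (App.~\ref{a:free}), and
\begin{equation}
h_q=\frac{q\sigma-\Phi}{q-1}.
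\end{equation}
We call the entropy \emph{frozen} when $\Phi=0$. The order parameter
$m_q$ is the mean density of active sites under the weights $P(S)^q$.
More precisely, $m_q$ denotes any limit point of this density as
$N\to\infty$.

Following Ref.~\cite{HK}, let $|\psi\rangle\propto\sum_SP(S)|S\rangle$
be a unit vector. For even $N$, let $H_E$ be its von Neumann entanglement
entropy between the two halves of the interval.

\mysection{Relaxation at the critical point}
Let $w_t$ be the box-crossing width of Duminil-Copin, Tassion and
Teixeira \cite{DTT}. It is comparable to the mean position of the right
edge of a critical cluster conditioned to survive until time $t$.

\begin{theorem}\label{t:crit}
Fix $p=p_c$ and $q>1$. As $t\to\infty$,
\begin{equation}
h_q(t)=[1+o(1)]\,\frac{q}{q-1}\,\sigma_t\asymp\frac1{w_t}.
\end{equation}
\end{theorem}

The proof (App.~\ref{a:bounds}) uses no scaling hypothesis. If
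$w_t=t^{1/z+o(1)}$, as expected, the decay observed in Ref.~\cite{HK}
follows for every $q>1$.

\mysection{Transition line in the active phase}
Above $p_c$, the relation between $h_q$ and $\sigma$ becomes an identity
in a whole region.

\begin{theorem}\label{t:line}
There is a continuous function $q^*:(p_c,1)\to(1,\infty]$ such that
$\Phi=0$ for $q\ge q^*(p)$ and $\Phi>0$ for $1<q<q^*(p)$. It satisfies
$q^*-1=O(\rho)\to0$ as $p\downarrow p_c$, and $q^*=\infty$ for $p$ near
$1$. For fixed $p$ and $q>q^*(p)$,
\begin{equation}\label{e:log}
H_q=\frac q{q-1}\Big(\sigma N+\frac32\log N\Big)+O(1).
\end{equation}
\end{theorem}

Thus $q^*$ takes every value in $(1,\infty)$. For each $q>1$, the point
$p_q^*=\min\{p:q^*(p)=q\}$ lies strictly between $p_c$ and $1$. Our main
result describes the transition at every point of the line $q=q^*(p)$.

\begin{theorem}\label{t:order}
For $q>q^*(p)$ we have $m_q=0$. For $1<q<q^*(p)$, uniformly on compact
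sets of $p$ on which $q^*$ is finite,
\begin{equation}\label{e:state}
q^*-q\asymp\sum_{g\ge1}g^{-3q/2}\big(1-e^{-\Phi g}\big),\qquad
\frac1{m_q}\asymp\sum_{g\ge1}g^{1-3q/2}e^{-\Phi g}.
\end{equation}
Consequently:

(i) At fixed $p$, as $\Delta=q^*-q\downarrow0$,
\begin{equation}\label{e:exponents}
\frac q{q-1}\sigma-h_q\asymp
\begin{cases}
\Delta & \text{if } q^*>4/3,\\
\Delta/|\log\Delta| & \text{if } q^*=4/3,\\
\Delta^{2/(3q^*-2)} & \text{if } 1<q^*<4/3.
\end{cases}
\end{equation}

(ii) Let $(p,q)$ approach a point $(p_0,q_0)$ of the line along any path
on which $\Phi>0$. Then $m_q$ stays bounded away from zero if $q_0>4/3$,
and tends to zero if $q_0\le4/3$.

(iii) For almost every $q>4/3$, the function $p\mapsto h_q$ is not
differentiable at $p_q^*$.
\end{theorem}

In particular, the transition at $q=2$ is of first order. The
entanglement entropy is also discontinuous there.

\begin{theorem}\label{t:ent}
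If $q^*(p)<2$, then $H_E\to0$ as $N\to\infty$. If $q^*(p)\ge2$, then
$\liminf_NH_E\ge c>0$, uniformly for such $p$ in a compact subset of
$(p_c,1)$.
\end{theorem}

Theorems \ref{t:line}--\ref{t:ent} are proved in Apps.~\ref{a:free} and
\ref{a:ent}.

\mysection{Effect of empty intervals}
These results come from the following description of the steady state.

\begin{theorem}\label{t:struct}
For $p_c<p<1$, all $N\ge0$, and all words $S,S'$, including words of
length zero,
\begin{align}
P(0^N)&\asymp(N+1)^{-3/2}e^{-\sigma N},\label{e:void}\\
P(S'1S)&\asymp P(S')P(S).\label{e:fact}
\end{align}
Moreover, $\sigma$ is an infinitely differentiable function of $p$.
\end{theorem}

The mechanism is as follows. An interval is empty when a contour in
space-time shields it from the distant past. The contour behaves like a
random walk, and the time of observation acts on it as a wall. The factor
$N^{-3/2}$ is the probability of a first return to the wall. Active sites
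pin the contour, and by Eq.~\eqref{e:fact} the loops between them
interact only weakly. Taking the $q$th power gives a loop of length $g$
the weight $g^{-3q/2}$. This is the structure of a Poland--Scheraga
wetting model, whose transition is of first order exactly when the loop
exponent exceeds $2$ \cite{PS,Fisher}. That condition is $q>4/3$.

Equation \eqref{e:fact} also gives $P(10^{N-1})\asymp P(0^N)$. Removing
the single state $0^N$ therefore never changes $h_q$. The frozen region
is dominated by all configurations whose activity is confined near the
ends of the interval.

The random-walk description of contours is Ornstein--Zernike theory
\cite{CCC,CI}. Interfaces along a wall were treated for Potts models in
Ref.~\cite{IOVW}, and an exploration approach appears in Ref.~\cite{DM}.
Those results do not cover the dual of DP, where some steps have no cost
and every cluster is infinite. We construct the required renewal
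structure in Apps.~\ref{a:dual} and \ref{a:renew}, and prove
Eqs.~\eqref{e:void} and \eqref{e:fact} in Apps.~\ref{a:wall} and
\ref{a:fact}.

\mysection{Conclusion}
The point found in Ref.~\cite{HK} has a rigorous counterpart on a line of
wetting transitions that ends at $(p,q)=(p_c,1)$. The line changes from
first order to continuous at $q=4/3$. Its exponents are exact although
those of DP are unknown, because they depend only on the diffusive
fluctuations of a contour.

We have not proved that $q^*(p)$ is monotone or differentiable. A
reentrant frozen region is therefore not excluded. For the same reason,
Eq.~\eqref{e:exponents} is stated in the variable $q$, and
nondifferentiability in $p$ is proved only for almost every $q>4/3$. At
the particular value $q=2$, we have proved the cusp in $q$ and the jumps
of $m_2$ and $H_E$ in $p$. Wherever $q^*(p)$ has a finite nonzero
derivative, Eq.~\eqref{e:state} gives the same exponents in $p$.

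\appendix
\renewcommand{\thesection}{\arabic{section}}
\numberwithin{equation}{section}

\section{Known results used in the proofs}\label{a:input}

We reverse time. Vertices are the points $(x,t)$ with $x+t$ even, and
each bond $(x,t)\to(x\pm1,t+1)$ is open with probability $p$. Site $i$
is the vertex $(2i,0)$. Under $P_t$ a site is active if an open path
joins it to row $t$. Under $P$ it is active if it is joined to infinity.

We use the Harris and BK inequalities \cite{Grimmett}. The density $\rho$
is continuous on $[p_c,1]$, with $\rho(p_c)=0$ and $\rho(1)=1$
\cite{Durrett,BG,DTT}. For $p>p_c$ we use three standard consequences of
the block construction \cite{Durrett}:
\begin{itemize}
\item $\sigma>0$.
\item With positive probability, the origin has an infinite open path
within $x\ge0$.
\item The probability that no open path from the sites $i\ge1$ reaches
row $t$ in $x\le0$ decays exponentially in $t$.
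\end{itemize}

We also need the directed version of a theorem of van den Berg,
H\"aggstr\"om and Kahn (Theorem 1.3 and Sec.~3 of Ref.~\cite{BHK}). Let
$\Gamma$ be a set of vertices containing row $t$, and let $Z$ be a finite
set of sites outside $\Gamma$. Consider the set of bonds lying on open
paths that end in $\Gamma$. Conditionally on $Z\not\to\Gamma$, increasing
functions of this set are positively correlated. Applying this twice, for
two such increasing events $A,E$ and for $Z\subset Z'$, gives
\begin{equation}\label{e:bhk}
\PP(A\cap E\mid Z\not\to\Gamma)\ge
\PP(A\mid Z\not\to\Gamma)\,\PP(E\mid Z'\not\to\Gamma).
\end{equation}

In particular, given sites become more likely to be empty when more
sites are conditioned to be empty. Thus $u_{N+1}/u_N$ increases to
$e^{-\sigma}$, and $v_N=e^{\sigma N}u_N$ is nonincreasing. Adding the
sites of $Z$ from left to right gives, as in Ref.~\cite{LS},
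\begin{equation}\label{e:ls}
P_t(Z\text{ is empty})\le e^{-\sigma_t|Z|}\qquad(t\le\infty).
\end{equation}
For one site this reads $1-\rho_t\le e^{-\sigma_t}$.

\section{Entropy bounds from correlation inequalities}\label{a:bounds}

The Harris inequality and Eq.~\eqref{e:ls} give
\begin{equation}\label{e:W}
W_t(S)\le e^{\sigma_t|S|}\,
P_t(\text{all the 1's of $S$ are active}).
\end{equation}

\emph{Exact freezing.} We claim that
\begin{equation}\label{e:freeze}
[p(2-p)]^{q-1}<(1-\rho)^q\quad\Longrightarrow\quad\Phi=0 .
\end{equation}
Each active site needs an open bond, so
$W(S)\le[p(2-p)/(1-\rho)]^{|S|}$. Under the hypothesis, there is a finite
$s$ with $W(S)^{q-1}\le(1-\rho_s)^{|S|}$ for all $S$.

Run the stationary process forward for $s$ steps. By the Harris
inequality, all descendants of $S$ die with probability at least
$(1-\rho_s)^{|S|}$. In that case the $N-s$ sites whose ancestors all lie
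in the interval are empty. By stationarity,
\[
Z_N\le e^{\sigma N}\sum_SP(S)(1-\rho_s)^{|S|}
\le e^{\sigma N}u_{N-s}\le e^{\sigma s}.
\]
This proves Eq.~\eqref{e:freeze}.

\emph{No freezing near $p=1$.} The Harris inequality gives
$P(1^N)\ge\rho^N$, so $\Phi\ge q\log(\rho e^\sigma)$. This is positive
for $p$ near $1$, because $\rho\to1$ while $\sigma$ is positive and
nondecreasing in $p$.

\emph{Proof of Theorem \ref{t:crit}.} Intervals separated by $t$ sites
are independent under $P_t$, and summing out sites increases
$\sum_SP_t(S)^q$. Hence $h_q(t)$ and $\Phi_t$ exist by subadditivity. The
empty word gives $\Phi_t\ge0$.

Divide the interval into cells of $M\le t$ sites, and let $\ell(S)$ count
the nonempty cells. Using only even cells or only odd cells, we can choose
at least $\ell/2$ active sites whose cones of depth $M$ are disjoint.
Equation \eqref{e:W} then gives
\[
W_t(S)^{q-1}\le\epsilon^{\ell(S)},\qquad
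\epsilon=\big(e^{\sigma_tM}\rho_M^{1/2}\big)^{q-1}.
\]
At $p_c$ we have $\sigma_t\le-\log(1-\rho_t)\to0$, so $\epsilon<1$ for
large $t$. Expand
$\epsilon^\ell=\prod_{\rm cells}[\epsilon+(1-\epsilon)\mathbf 1_{\rm empty}]$
and apply Eq.~\eqref{e:ls} to each term. This yields
\[
\Phi_t\le M^{-1}\log\big[1+\epsilon(e^{\sigma_tM}-1)\big].
\]
Thus $\limsup_t\Phi_t/\sigma_t\le\rho_M^{(q-1)/2}$, which tends to zero
as $M\to\infty$.

It remains to show $\sigma_t\asymp1/w_t$. By Theorem 1.3 of
Ref.~\cite{DTT}, a box of width $w_t$ and height $3t$ is crossed
vertically with probability at least $c$. It is crossed from left to
right with probability at most $1-c$. A box of width $3w_t$ and height
$t$ is crossed vertically with probability at most $1-c$.

Disjoint boxes of width $w_t$ give $P_t(0^N)\le e^{-cN/w_t}$ for large
$N$. Conversely, a path that starts in $[jw_t,(j+1)w_t]$ and reaches row
$t$ either stays in $[(j-1)w_t,(j+2)w_t]$ or crosses a neighboring box
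horizontally. Forbidding these $O(N/w_t)$ crossings gives
$P_t(0^N)\ge e^{-CN/w_t}$ by the Harris inequality.

\section{Dual paths in the plane}\label{a:dual}

From now on $p_c<p<1$ and $\mu=\sigma/2$. Dual points have $x+t$ odd, and
dual steps are $(\pm1,\pm1)$. A step to the left is always
\emph{allowed}. A step to the right is allowed if the bond it crosses is
closed. Dual paths do not repeat steps, and $y\dto z$ means that an
allowed path leads from $y$ to $z$. The model is invariant under
reflection in $t$, and under reflection in $x$ combined with reversal of
paths.

An allowed path cannot cross an open path from left to right. The
clockwise outer boundary of a finite connected set with no outgoing open
bond is allowed. Let $\tau_+(y,z)$ be the probability that $y\dto z$
within $t\ge0$. These two facts give the usual contour representation
\begin{equation}\label{e:contour}
u_N=\tau_+\big((1,0),(2N+1,0)\big).
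\end{equation}

In this appendix and the next we work in the whole plane and shift the
dual lattice to contain $0$. For $z=(x,t)$, put $\tau(z)=\PP(0\dto z)$
and $|z|=|x|+|t|$. ``Line $n$'' means $\{x=n\}$. To \emph{tilt} a
probability is to multiply it by $e^{\mu x}$, where $x$ is the horizontal
displacement. We mark this with a tilde.

By the Harris inequality, $I(z)=-\lim_jj^{-1}\log\tau(jz)$ exists and
$\tau\le e^{-I}$. The function $I$ extends to a finite, convex,
positively homogeneous function that is even in $t$. A connection is an
increasing limit of connections inside bounded boxes. Chaining these shows
that $I(z)$ is approached by paths that stay at bounded distance from the
segment $[0,jz]$. Hence Eq.~\eqref{e:contour} gives $I(1,0)=\mu$. The
third fact listed in App.~\ref{a:input} gives $I(0,1)>0$.

It follows that $I\ge\max(\mu x,0)$ and that $I(z)>\mu x/2$ for $z\ne0$.
Therefore
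\begin{equation}\label{e:decay}
\ttau(z)\le1,\qquad e^{\mu x/2}\tau(z)\le e^{-c|z|}.
\end{equation}
The constant is locally uniform because $I$ is nondecreasing in $p$. By
BK and Eq.~\eqref{e:decay}, connections to a point or a line are
approximated locally uniformly by connections in bounded boxes. Their
probabilities are thus continuous in $p$.

Let $\chi_n=\sum_t\ttau(n,t)$. Equation \eqref{e:decay} gives
$\chi_n\le Ce^{\mu n/2}$ for $n\le0$ and $\chi_n\le C(n+1)$ for $n\ge0$.
Let $\pi_n$ be the tilted probability of reaching line $n$.

\begin{lemma}\label{l:line}
For $n\ge0$, $c\le\pi_n\le\chi_n\le C$.
\end{lemma}

\emph{Proof.} A \emph{bridge} is an allowed path from $0$ to line $n$
within $0\le x\le n$. Let $\beta_n$ be the tilted probability that one
exists. Continuing from the lowest endpoint gives
$\beta_{n+m}\ge\beta_n\beta_m$. Since $\beta_n\le C(n+1)$, we get
$\beta_n\le1$. Cutting a path at its last visit to line $0$ gives
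$\pi_n\le\chi_0\beta_n\le C$.

Call $(n,t)$ an \emph{entrance point} if an allowed path from $0$ first
meets line $n$ there. Let $r_n(t)$ be the tilted probability of this, and
let $\bar r_n=\sum_tr_n(t)$. BK gives
$\ttau(jn,\cdot)\le r_n^{*j}*\tau(0,\cdot)$. Hence
$\chi_n\le\chi_0\bar r_n$. Letting $j\to\infty$, we also obtain, for all
$s$ and all small $\lambda\ge0$,
\begin{equation}\label{e:sl}
\sum_tr_n(t)e^{\lambda(t-sn)}\ge e^{-n[I(1,s)-\mu]}.
\end{equation}
In particular, $\bar r_n\ge1$.

Let $\mathcal N_n$ count the entrance points. Paths to two different
entrance points branch on some line $n-\ell$ with $\ell\ge1$. The
tree-graph bound \cite{AN} gives
\begin{equation}\label{e:second}
e^{\mu n}\EE\mathcal N_n^2\le
\bar r_n+\sum_{\ell\ge1}\chi_{n-\ell}\,e^{-\mu\ell}\,\bar r_\ell^{\,2}
\le C\max_{j\le n}\chi_j .
\end{equation}
By Cauchy--Schwarz,
$\chi_n^2\le C\bar r_n^{\,2}\le C\pi_n\max_{j\le n}\chi_j$. Since
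$\pi_n\le C$, the sequence $\chi_n$ is bounded. Then $\bar r_n\ge1$ gives
$\pi_n\ge c$. $\square$

The proof also shows $c\le\beta_n\le1$. So $\mu$ is a locally uniform
limit of continuous functions of $p$, and is continuous.

\begin{lemma}\label{l:strict}
We have $I(1,s)>\mu$ for $s\neq0$, and $\ttau(z)\le Ce^{-c|z|}$ whenever
$x\le4|t|$.
\end{lemma}

\emph{Proof.} Let $\vartheta=\max\{s:I(1,s)=\mu\}$, which is finite
because $I(0,1)>0$. Suppose $\vartheta>0$, and fix $\epsilon>0$. Use
Eq.~\eqref{e:sl} with $s=\vartheta$ and $\lambda=A/n$, where
$A>1/\epsilon$ is large. Terms with $t<(\vartheta-\epsilon)n$ contribute
at most $Ce^{-A\epsilon}$. Terms with $t>(\vartheta+1/A)n$ contribute
$o(1)$, by maximality of $\vartheta$. In the remaining terms the
exponential is at most $e$. Thus
$\sum_{|t-\vartheta n|\le\epsilon n}r_n(t)\ge1/4$ for large $n$.

By Eq.~\eqref{e:second}, this window contains an entrance point with
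tilted probability at least $c$. Cut the path at its last visit to line
$0$. Visits with $|t|>\epsilon n$ contribute $o(1)$. So, for large $n$,
a bridge ending in $|t-\vartheta n|\le2\epsilon n$ has tilted probability
at least some $c_0>0$ that does not depend on $\epsilon$. The same holds
for $-\vartheta$.

Now join a rising bridge of length $jn$ to a falling bridge of length
$(J-j)n$, for $0<j<J$. If $2\epsilon J<\vartheta$, the final windows are
disjoint. Hence $\chi_{Jn}\ge(J-1)c_0^2$ for large $n$, which contradicts
Lemma \ref{l:line} for large $J$. Thus $\vartheta=0$.

The exponential bound follows from $I(1,1/4)>\mu$ and convexity for
$x>0$, and from Eq.~\eqref{e:decay} for $x\le0$. To check its uniformity,
take $s=1/4$ and a small $\lambda>0$ in Eq.~\eqref{e:sl}. Splitting the
sum at $t=n/8$ shows that it is below $1/2$ for some $n$. This persists
for nearby $p$, and bounds $I(1,1/4)-\mu$ from below there. $\square$

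The two lemmas give, for small $\delta>0$ and all $n\ge0$,
\begin{equation}\label{e:trans}
\sum_t\ttau(n,t)e^{\delta|t|}\le Ce^{\delta n/4}.
\end{equation}

\section{Renewal structure of dual paths}\label{a:renew}

\emph{Exploration.} The \emph{left cone} of a point consists of the
points reached from it by zero or more left steps. Let $D$ initially be
the left cone of $0$. Among the unexamined right steps leading out of
$D$, examine the one whose tail has the largest $x$. Ties go to the
higher tail, and then to the upward step. If the step is allowed, add the
left cone of its head to $D$. Repeat.

By Eq.~\eqref{e:decay}, only finitely many points to the right of any
line are reachable. So, almost surely, the exploration finds line $n$
exactly when that line is reachable. Call this event $A_n$. Let $z_n$ be
the first point found on line $n$, and $\mathcal F_n$ the history up to
that moment. For an $\mathcal F_n$-measurable $F$ and $k\le n$, write
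$\tE_k[F]=e^{\mu(n-k)}\EE[F;A_n\mid\mathcal F_k]$.

Suppose that a step with tail $y$ is about to be examined. An allowed
path from $D$ to $z\notin D$ leaves $D$ for the last time at some $y'$
with $x_{y'}\le x_y$. After that it uses only unexamined steps. Hence the
conditional probability of reaching $z$ is at most
\begin{equation}\label{e:exit}
\sum_{y'\in D:\ x_{y'}\le x_y}\tau(z-y').
\end{equation}

On $A_n$ define
\[
B_n=\max_y\big(|t_y-t_{z_n}|+x_y-n\big)\ge0,
\]
where $y$ runs over $0$ and the heads of all steps examined so far. If
$B_n=0$, then $D$ is the left cone of $z_n$ and no step out of it has
been examined. The exploration then starts afresh from $z_n$. We call
this a \emph{renewal}.

The three successive outcomes ``not allowed, allowed, allowed'' move
$z_n$ by $(2,0)$ and replace $B_n$ by $\max(B_n-2,0)$. They have
probability $p(1-p)^2$. So, if $B_k=B\ge1$,
\begin{equation}\label{e:minor}
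\PP(A_{k+4B},\ B_{k+4B}=0\mid\mathcal F_k)\ge c^B .
\end{equation}

\begin{lemma}\label{l:drift}
For small $\delta>0$, if $B_k=B$ and $K\ge\max(4B,1)$, then
$\tE_k[e^{\delta B_{k+K}}]\le C(B+1)^2$.
\end{lemma}

\emph{Proof.} Translate $z_k$ to the origin. The set
$T=\{x\le0,\ |t|\le B+|x|\}$ contains $D$ and all earlier heads. For $z$
on line $K$, put $F(y,z)=e^{\delta(|t_y-t_z|+x_y-K)}$. By
Eq.~\eqref{e:trans}, for $x_y\le K$,
\begin{equation}\label{e:F}
e^{\mu K}\sum_z\tau(z-y)F(y,z)\le Ce^{\mu x_y-3\delta(K-x_y)/4}.
\end{equation}

Consider first the earlier heads. For $y,a\in T$ we have
$F(y,z)\le e^{2\delta(B+|x_a|)}F(a,z)$. The probability of reaching $z$
is at most $\sum_{a\in T}\tau(z-a)$. By Eq.~\eqref{e:F}, the maximum over
$y\in T$ therefore contributes at most $C(B+1)$.

For the new heads, bound the maximum by a constant times a sum over the
new tails $y$. Apply Eq.~\eqref{e:exit}, the inequality
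$F(y,z)\le e^{\delta|y-y'|}F(y',z)$, and Eq.~\eqref{e:F}. Since
$x_{y'}\le x_y<K$, the contribution is at most
\[
C\sum_{y,y'}\PP(T\dto y,\ T\dto y')\,
e^{\mu(x_y+x_{y'})/2+\delta|y-y'|-3\delta|K-x_{y'}|/4}.
\]
The probability here is unconditioned, because a path uses no previously
examined step after its last exit from $T$. The two connections either
start disjointly from points $a,a'\in T$, or start from $a\in T$ and
branch at a point $o$. We apply BK and sum over $y,y'$ using
Eq.~\eqref{e:decay}. For small $\delta$, the two cases give
\[
C\sum_{a,a'\in T}e^{\mu(x_a+x_{a'})/2+\delta|a-a'|-3\delta K/4}
+C\sum_{a\in T}e^{\mu x_a}\sum_o\ttau(o-a)\,e^{-3\delta|K-x_o|/4}.
\]
The first term is at most $C(B+1)^2$, because
$|a-a'|\le2(B+|x_a|+|x_{a'}|)$ and $K\ge4B$. The second is at most
$C(B+1)$, because $\chi_n$ is bounded. $\square$

\emph{Exponential tail of the first renewal.} Let
$\Lambda_k=\liminf_n\tE_k[\mathbf 1_{A_n}]$. Summing Lemma \ref{l:line}
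over $T$ gives $\tE_k[\mathbf 1_{A_n}]\le C(B_k+1)$, and hence
$\Lambda_k\le C(B_k+1)$. At a renewal, $\Lambda_k\ge c$. By Fatou's
lemma, $\tE_k[\Lambda_n]\le\Lambda_k$.

Put $V_k=A\Lambda_k+e^{\delta B_k}$. For $B_k=B\ge1$ and $n=k+4B$,
Eq.~\eqref{e:minor} and Lemma \ref{l:drift} give
\[
\tE_k[V_n;B_n>0]\le A\Lambda_k-Ac^B+CB^2
\le A\Lambda_k+\tfrac12e^{\delta B/2}\le e^{-4\kappa B}V_k .
\]
The middle inequality holds for all $B\ge1$ once $A$ is large. The last
holds once $\kappa\le\delta/8$ is so small that
$4\kappa BA\Lambda_k\le\frac12e^{\delta B/2}$.

Iterate along the lines $k_0=1$, $k_{i+1}=k_i+4B_{k_i}$, stopping when
$B_{k_i}=0$. Lemma \ref{l:drift} with $B=0$ and $K=1$ bounds the initial
term. The tilted mean of $e^{\kappa k_i}V_{k_i}$ on the event of not
having stopped is then at most $C$ for all $i$.

Let $X\ge1$ be the line of the first renewal. On $A_n\cap\{X>n\}$ there
is an unstopped $i$ with $i\le k_i\le n<k_i+4B_{k_i}$. The remaining
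advance to line $n$ has tilted probability at most $C(B_{k_i}+1)$, and
\[
B_{k_i}+1\le Ce^{-\kappa(n+i)/2}\,e^{\kappa k_i}V_{k_i}.
\]
Summing over $i$ gives
\begin{equation}\label{e:gap}
e^{\mu n}\PP(A_n,\ X>n)\le Ce^{-\kappa n/2}.
\end{equation}

\emph{The random walk.} Call the history between two renewals a
\emph{piece}, and weight it by its tilted probability. The total weight
is one. Otherwise, the renewal equation and Eq.~\eqref{e:gap} would make
$\pi_n$ tend to zero or be unbounded, contradicting Lemma \ref{l:line}.
The pieces thus form an independent, identically distributed sequence,
with displacements $(X,Y)$ satisfying $|Y|\le X$.

Let $-d$ be the smallest abscissa of a tail examined in the first piece,
and put $R=2X+d$. By Eq.~\eqref{e:exit} and Lemma \ref{l:line}, given
values of $X$ and $d$ have weight at most
$C\sum_{j\le-d}\chi_j\le Ce^{-\mu d/2}$. Together with
Eq.~\eqref{e:gap}, this shows that $R$ has an exponential tail. The
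examined steps lie in the part of the left cone of $(X,Y)$ where
$x\ge-d$. They number at most $CR^2$. Together with left steps, they
provide an allowed path from $0$ to $(X,Y)$ within $|t|\le R$.

Let $U(n,t)\le\ttau(n,t)$ be the tilted probability of a renewal at
$(n,t)$. The law of large numbers and Lemma \ref{l:strict} force
$\langle Y\rangle=0$, where brackets denote the average over pieces. The
displacements $(1,1)$ and $(2,0)$ have weight at least $c$. Hence, for
$|\zeta|\le1$ and $|\lambda|\le\pi/2$, the generating function
$[1-\langle\zeta^Xe^{i\lambda Y}\rangle]^{-1}$ of $U$ is singular only at
$(\zeta,\lambda)=(1,0)$. Near that point it has a simple pole at
$\log\zeta=s^2\lambda^2/2+O(\lambda^3)$, where
$s^2=\langle Y^2\rangle/\langle X\rangle>0$. Fourier inversion gives the
standard local limit theorem, uniformly in $t\equiv n\pmod 2$:
\begin{equation}\label{e:llt}
U(n,t)=\frac{2}{\langle X\rangle\sqrt{2\pi s^2n}}
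\Big[e^{-t^2/(2s^2n)}+o(1)\Big].
\end{equation}

Decompose a connection to $(n,t)$ at the last renewal on a line
$n-j\le n$. By Eqs.~\eqref{e:gap} and \eqref{e:decay}, the remaining part
has weight at most $C(j+1)e^{-\kappa j/2}$, summed over its endpoint.
Therefore
\begin{equation}\label{e:sup}
\sup_t\ttau(n,t)\le Cn^{-1/2}.
\end{equation}

Finally, the normalization of pieces reads
$\sum p^{j}(1-p)^{j'}e^{\mu X}=1$, where $j$ and $j'$ count the examined
steps that were not allowed and allowed. Since $j+j'\le CR^2$, this series
can be differentiated termwise in $(p,\mu)$ to any order. Its derivative
in $\mu$ is positive. The implicit function theorem shows that
$\sigma=2\mu$ is infinitely differentiable in $p$.

\section{Probability of an empty interval}\label{a:wall}

We return to the original coordinates and put $a=(1,0)$. The lower and
upper bounds below adapt, respectively, the cyclic lemma and the
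Wiener--Hopf decomposition for random walks \cite{Feller}.

\emph{Leaving the wall.} For every $\epsilon>0$ and $h\ge0$ there is
$k\in[h,C_\epsilon h]$ with
\begin{equation}\label{e:climb}
\ttau_+\big(a,a+(k,h)\big)\ge c_\epsilon e^{-\epsilon h}.
\end{equation}
Indeed, Eq.~\eqref{e:llt} provides $z_0=(h_0^2,h_0)$ with
$\ttau(z_0)\ge2e^{-\epsilon h_0}$. Half of this remains when the path is
restricted to a large box. Climb by prescribed steps until that box lies
above the wall. Then chain copies of the restricted connection, and finish
with fewer than $h_0$ prescribed steps. The Harris inequality gives
Eq.~\eqref{e:climb}.

Attach such connections at both ends of a path. Since $v_N$ is
nonincreasing, we obtain
\begin{equation}\label{e:glue}
\ttau_+\big((x,h),(x',h')\big)\le C_\epsilon e^{\epsilon(h+h')}v_N
\qquad\text{if } x'-x+h+h'\ge2N .
\end{equation}

\emph{Lower bound.} Consider a sequence of pieces with total displacement
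$(2n,0)$. It has at most $2n$ pieces. Let $t_i$ be the starting height of
piece $i$. Some cyclic rotation puts a minimizer of $t_i-R_i$ first, and
rotation preserves the weight. The remaining pieces then give an allowed
path from $(X_1,Y_1)$ to $(2n,0)$ within $t\ge-R_1$. Its endpoints are at
heights at most $2R_1$ and $R_1$ above this wall. We use
Eq.~\eqref{e:glue} if $X_1\le n$, and $\ttau\le1$ otherwise. This gives
\[
cn^{-1/2}\le U(2n,0)\le
2n\Big[C_\epsilon\langle e^{3\epsilon R}\rangle\,v_{\lfloor n/2\rfloor}
+Ce^{-cn}\Big]
\]
for large $n$. The average is finite for small $\epsilon$. Hence
$v_N\ge c(N+1)^{-3/2}$.

\emph{Upper bound.} For small $\theta>0$, let
$M=\sum_be^{-\theta(x_b-1)}\ttau_+(a,b)$. Let $M'$ be the same sum with
paths restricted to $x>t$. We first show $M'\ge cM$.

By Eq.~\eqref{e:climb} and the Harris inequality, the analogue of $M$
started at height $h$ is at most $C_\epsilon e^{2\epsilon h}M$ for small
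$\theta$. Let
\[
\Omega_L=\{z:\ t\ge0,\ x\le t,\ |z|\ge L\}.
\]
By BK and Lemma \ref{l:strict}, paths through $\Omega_L$ contribute at
most $C_\epsilon M\sum_{z\in\Omega_L}e^{-(c-2\epsilon-\theta)|z|}$. This
is below $M/2$ for suitable $\epsilon$ and $L$. All other paths stay in
$x-t>-L$. Shift them by $(2L,0)$ and prefix $2L$ prescribed steps along
the wall. This proves $M'\ge cM$.

Fix dual points $b',b$ in the plane. For a vertex $o$, define the event
$G_o$ by four conditions, in coordinates centered at $o$:
\begin{itemize}
\item $b'\dto(-1,0)$ within $\{t\ge0,\ x<-t\}$.
\item $(1,0)\dto b$ within $\{t\ge0,\ x>t\}$.
\item Both bonds entering $o$ are closed.
\item The vertex $o$ is joined to infinity.
\end{itemize}
The four conditions involve disjoint sets of bonds. The first three imply
$b'\dto b$ within $t\ge t_o-1$.

The events $G_o$ are disjoint. On $G_o$, the infinite path from $o$
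prevents $b'$ from reaching any point on its right within $t\ge t_o$.
This excludes $G_{o'}$ if $o'$ is in a higher row, or in the same row and
to the right of $o$. Thus $\sum_o\PP(G_o)\le\tau(b-b')$. Multiply by
$e^{(\mu-\theta)(x_b-x_{b'})}$ and sum over $b$. Lemma \ref{l:line} gives
\[
c\,M'^2\le\sum_{n\in\mathbb Z}e^{-\theta n}\chi_n\le C/\theta .
\]

Take $\theta=1/N$, so that $M\le C\sqrt N$. Then some $j\in[1,N/2]$
satisfies $\sum_t\ttau_+(a,a+(j,t))\le CN^{-1/2}$. Cut the path in
Eq.~\eqref{e:contour} at its first visits to the lines $1+j$ and
$2N+1-j$. Each outer part contributes at most $CN^{-1/2}$. By
Eq.~\eqref{e:sup}, so does the middle part. BK gives $v_N\le CN^{-3/2}$,
which completes the proof of Eq.~\eqref{e:void}.

\section{Factorization at an active site}\label{a:fact}

Let $\mathcal V$ be the event that the sites $1,\dots,N$ are empty. For
an integer $L$, define three events:
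\begin{itemize}
\item $E_1$: every oriented lattice path, open or not, from these sites
to $\{x\le t,\ t\ge L\}$ contains a vertex joined to infinity.
\item $E_2$: the vertices $(r,r)$, $0\le r\le L$, are all joined to
infinity.
\item $E_3$: the origin has an infinite open path within $x\ge0$.
\end{itemize}

\begin{lemma}\label{l:sep}
For some $L$, $\PP(E_i\mid\mathcal V)\ge c$ for $i=1,2,3$ and all $N$.
\end{lemma}

\emph{Proof.} On $\mathcal V\setminus E_1$, take a lattice path that
violates $E_1$. The union of the clusters of its vertices and of the $N$
sites is finite. Its outer boundary is an allowed path from $a$ to
$(2N+1,0)$ within $t\ge0$. This boundary passes to the left of a vertex
in $\{x\le t,\ t\ge L\}$, so it visits $\Omega_L$. BK, Lemma
\ref{l:strict} and Eq.~\eqref{e:glue} give
\[
\PP(\mathcal V\setminus E_1)\le
C_\epsilon u_N\sum_{z\in\Omega_L}e^{-(c-\epsilon)|z|}\le u_N/2
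\]
for suitable $\epsilon$ and $L$.

On $\mathcal V\cap E_1$, the cluster of the $N$ sites lies in
$x-t>-2L$. Shift it by $L$ sites and close the bonds leaving the sites
$1,\dots,L$. So, with probability at least $(1-p)^{2L}u_N/2$, the cluster
of the sites $1,\dots,N$ is finite and lies in $x>t$. This event is
independent of $E_2$ and $E_3$, which depend only on bonds in $|x|\le t$
and have positive probability. $\square$

We now prove Eq.~\eqref{e:fact}. Put the separating $1$ at site $0$ and
the word $S$ on the sites $1,\dots,N$. Let $Z$ be the set of zeros of
$S$, and $Z'=\{1,\dots,N\}$. Replace infinity by row $t$ in all
definitions. This enlarges each $E_i$, and $\mathcal V$ is recovered as
$t\to\infty$. So Lemma \ref{l:sep} holds with $c/2$ for all large $t$.
We work at such $t$ and let $t\to\infty$ at the end.

\emph{Lower bound.} Equation \eqref{e:bhk}, with $\Gamma$ equal to row
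$t$, gives $\PP(S,E_3)\ge cP_t(S)$. On $E_3$, a path from a positive site
meets the path from the origin before it can enter $x<0$. Hence the event
``$S$ and $E_3$'' depends only on bonds in $x\ge0$. The mirror event for
$S'$ depends only on bonds in $x\le0$. By independence,
$P_t(S'1S)\ge cP_t(S')P_t(S)$.

\emph{Upper bound.} Condition on the leftmost open path $\gamma$ from the
origin to row $t$, and on the bonds to its left. These determine the word
on the negative sites. The bonds to the right of $\gamma$ remain
independent. A positive site is active exactly when it reaches the set
$\Gamma$ formed by $\gamma$ and row $t$. Let $P^\gamma$ be the law of the
indicators of reaching $\Gamma$ in unconditioned percolation. Then
\[
P_t(S'1S)\le P_t(S')\max_\gamma P^\gamma(S).
\]

Let $E=E_1\cap E_2$. By Eq.~\eqref{e:bhk}, $\PP(E\mid\mathcal V)\ge c$.
Every path from a positive site to $\gamma$ meets the diagonal $x=t$. So,
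on $E$, a site of $Z'$ reaches $\Gamma$ if and only if it reaches row
$t$. Applying Eq.~\eqref{e:bhk} with this $\Gamma$ gives
\[
P_t(S)\ge P^\gamma(S)\,\PP(E\mid Z'\not\to\Gamma)
\ge P^\gamma(S)\,\PP(E\mid\mathcal V)\ge cP^\gamma(S).
\]
The middle inequality holds because $\{Z'\not\to\Gamma\}$ is contained in
$\mathcal V$ and coincides with it on $E$. This proves
Eq.~\eqref{e:fact} and completes Theorem \ref{t:struct}.

\section{Free energy and order of the transition}\label{a:free}

Equation \eqref{e:fact} gives $Z_{N+N'+1}\ge cZ_NZ_{N'}$. Hence $\Phi$
exists and $Z_N\le Ce^{\Phi N}$. Clearly $0\le\Phi\le q\sigma$.

A word ending in $1$ is a sequence $\bg=(g_1,\dots,g_k)$ of \emph{blocks}
$0^{g_i-1}1$. Theorem \ref{t:struct} implies $W(S1)\asymp W(S)$ and
\begin{equation}\label{e:blocks}
W(\bg\bg')\asymp W(\bg)W(\bg'),\qquad W(g)\asymp g^{-3/2}.
\end{equation}
For $q\ge1$ and bounded $\phi\ge0$, define
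\[
\Xi_k(q,\phi)=\sum_{g_1,\dots,g_k}W(\bg)^qe^{-\phi\sum_ig_i}.
\]
Then $\Xi_{k+l}\asymp\Xi_k\Xi_l$, so there is a function $\Pi(q,\phi)$
with
\begin{equation}\label{e:Pi}
\Xi_k\asymp e^{k\Pi(q,\phi)}.
\end{equation}
The monotone coupling and the continuity of $\rho$ show that each $P(S)$
is continuous in $p$. So $\Xi_k$ is continuous in $(p,q,\phi)$ by
dominated convergence. By Eq.~\eqref{e:Pi}, so is $\Pi$.

Consider the probability measure with partition function $\Xi_k$. By
Eq.~\eqref{e:blocks}, the conditional law of one block given all the
others is comparable to $g^{-3q/2}e^{-\phi g}$. The same is then true of
its marginal law. This has two consequences.

First, $-k^{-1}\partial_\phi\log\Xi_k\asymp\sum_gg^{1-3q/2}e^{-\phi g}$.
Integrating gives, for $0\le\phi<\phi'$,
\begin{equation}\label{e:dphi}
\Pi(q,\phi)-\Pi(q,\phi')\asymp
\sum_gg^{-3q/2}\big(e^{-\phi g}-e^{-\phi'g}\big).
\end{equation}

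Second, the Shannon entropy $\mathcal S_k$ of this measure lies between
the sum of the conditional entropies and the sum of the marginal
entropies. Thus $\mathcal S_k\asymp k$. At $\phi=0$ we have
$\partial_q(q^{-1}\log\Xi_k)=-\mathcal S_k/q^2$. Hence, for $1\le q<q'$,
\begin{equation}\label{e:dq}
\Pi(q,0)/q-\Pi(q',0)/q'\asymp q'-q .
\end{equation}

\emph{The transition line.} Appending a $1$ to each word gives
$\sum_NZ_Ne^{-\phi N}\asymp\sum_{k\ge1}\Xi_k$. This series converges
exactly when $\Pi(q,\phi)<0$. So $\Phi=0$ if $\Pi(q,0)\le0$. Otherwise
$\Phi$ is the unique positive root of $\Pi(q,\Phi)=0$.

At $q=1$ we have $\Phi=\sigma>0$, so $\Pi(1,0)>0$. By Eq.~\eqref{e:dq},
$\Pi(q,0)$ has at most one zero. Call it $q^*$, with $q^*=\infty$ if there
is none. Continuity of $\Pi$ and strict monotonicity in Eq.~\eqref{e:dq}
make $q^*$ continuous in $p$. Equation \eqref{e:freeze} gives
$q^*-1=O(\rho)$ near $p_c$, and App.~\ref{a:bounds} also gives
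$q^*=\infty$ near $p=1$. This proves Theorem \ref{t:line}, apart from
Eq.~\eqref{e:log}, which is proved in App.~\ref{a:ent}.

\emph{Proof of Theorem \ref{t:order}.} Let $q<q^*<\infty$. Use
Eq.~\eqref{e:dq} with $q'=q^*$, and Eq.~\eqref{e:dphi} with
$(\phi,\phi')=(0,\Phi)$. Together they give the first relation in
Eq.~\eqref{e:state}.

For the second, insert $e^{\lambda|S|}$ into $Z_N$. The growth rate
becomes $\Phi(\lambda)=\inf\{\phi\ge0:\Pi(q,\phi)+\lambda<0\}$. By
convexity, $m_q$ lies between its one-sided derivatives at $\lambda=0$.
For $q>q^*$, $\Phi(\lambda)$ vanishes near $0$, so $m_q=0$. For $q<q^*$,
Eq.~\eqref{e:dphi} shows that both derivatives are comparable to
$1/\sum_gg^{1-3q/2}e^{-\Phi g}$.

(i) Equation \eqref{e:state} gives $c\Phi\le\Delta\le C\Phi^{1/2}$. Hence
$\Phi\to0$ and $\Delta\log\Phi\to0$. For small $\Phi$, it also gives
\[
\Delta\asymp\Phi\int_1^{1/\Phi}g^{1-3q/2}\,dg .
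\]
Since $\Delta\log\Phi\to0$, we may replace $q$ by $q^*$ in the integral.
The right side is then of order $\Phi$, $\Phi|\log\Phi|$ or
$\Phi^{3q^*/2-1}$ in the three cases. Inverting proves
Eq.~\eqref{e:exponents}.

(ii) Along the path, $\Phi\le C\Delta\to0$. The second sum in
Eq.~\eqref{e:state} stays bounded if $q_0>4/3$. It diverges by Fatou's
lemma if $q_0\le4/3$.

(iii) The function $q\mapsto p_q^*$ is strictly increasing, so it has a
finite derivative almost everywhere. At such a $q>4/3$,
Eq.~\eqref{e:state} gives, for small $\epsilon>0$,
\[
\Phi(p^*_{q+\epsilon},q)\ge c\epsilon\ge c'\,(p^*_{q+\epsilon}-p_q^*).
\]
Since $\Phi(p,q)=0$ for $p_c<p\le p_q^*$, the function $\Phi$ is not
differentiable in $p$ at $p_q^*$. As $\sigma$ is smooth, neither is
$h_q$.

\section{Finite-size correction and entanglement entropy}\label{a:ent}

\emph{Frozen region.} Fix $p$ and $q>q^*$. Suppose that $S1$ has $k$
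blocks, and write it as $\bg'g\,\bg''$, where $g$ is its first longest
block. Then $g\ge(N+1)/k$, and $S$ is determined by $N$, $\bg'$ and
$\bg''$. Equation \eqref{e:blocks} gives
\begin{equation}\label{e:dom}
P(S)/u_N\le Ck^{3/2}\,W(\bg')W(\bg'').
\end{equation}
The right side does not depend on $N$. Its $q$th power is summable over
$(\bg',\bg'')$, because $\Pi(q,0)<0$. Thus $\sum_SP(S)^q\asymp u_N^q$,
which is Eq.~\eqref{e:log}.

Next fix words $S',S''$. We claim that $P(S'0^nS'')/u_n$ converges, as
$n\to\infty$, to a function of $S'$ times a function of $S''$. By
inclusion--exclusion, it suffices to consider events $E',E''$ stating
that fixed sets of sites to the left and right of $0^n$ are empty. By
App.~\ref{a:input}, $P(E'\mid0^n)$ and $P(E''\mid0^n)$ converge
monotonically. If $l$ is the length of $S'$, the same monotonicity gives
\[
P(E''\mid0^n)\le P(E''\mid E',0^n)\le P(E''\mid0^{n+l}).
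\]
This proves the claim. The ratio $u_n/u_N\to e^{\sigma(N-n)}$ also
factorizes between the two ends.

Now let $q^*<2$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the
eigenvalues of the reduced density matrix $\varrho$ of the left half. The
claim and dominated convergence in Eq.~\eqref{e:dom} show that the
distance from $|\psi\rangle$ to the product states tends to zero. So
$\lambda_1\to1$.

Choose $q\in(q^*,2)$ and $r\in(q/2,1)$. Concavity of $x^{q/2}$ gives
\[
\sum_i\lambda_i^{q/2}\le\sum_{S_L}\langle S_L|\varrho|S_L\rangle^{q/2}
\le\sum_S\langle S|\psi\rangle^q\le\sum_S[P(S)/u_N]^q\le C .
\]
Therefore
\[
H_E\le-\log\lambda_1+C\sum_{i\ge2}\lambda_i^r
\le-\log\lambda_1+C(1-\lambda_1)^{r-q/2}\to0 .
\]

\emph{The case $q^*\ge2$.} Take $q=2$. Then $\Pi(2,\Phi)=0$, so
$\Xi_k(2,\Phi)\asymp1$ for all $k$. Let $y_j$ be the sum of
$W(\bg)^2e^{-\Phi j}$ over block sequences of total length $j$, with
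$y_0=1$. We have $y_{N+1}\asymp Z_Ne^{-\Phi N}\le C$.

Split each sequence of $N+1$ blocks at the block that covers position
$N+1$. This gives
\[
c\le\Xi_{N+1}\le C\sum_{j\le N}y_j\,(N+1-j)^{-2}.
\]
Since $y_j\le C$, some $j$ within a bounded distance of $N$ has
$y_j\ge c$. Appending one block gives $y_{N+1}\ge c$. Thus
$Z_N\asymp e^{\Phi N}$.

Under the distribution $\langle S|\psi\rangle^2$, let $\omega_{ij}$ be
the probability that exactly $i$ empty sites on the left and $j$ on the
right separate the central cut from the nearest active sites. For
$i,j<N/2$, Theorem \ref{t:struct} and $Z_N\asymp e^{\Phi N}$ give
\[
\omega_{ij}\asymp e^{-\Phi(i+j)}(1+i+j)^{-3}.
\]
Hence, for a large fixed $L$ and all $N>2L$,
\[
\omega_{00}\omega_{LL}-\omega_{0L}\omega_{L0}
\ge e^{-2\Phi L}\big(cL^{-3}-CL^{-6}\big)\ge c'>0 .
\]
The left side vanishes for product states and is a Lipschitz function of
the unit vector $|\psi\rangle$. So $|\psi\rangle$ stays at a uniformly
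positive distance from all product states, which means
$\lambda_1\le1-c$. Then $H_E\ge-\log\lambda_1\ge c$, and Theorem
\ref{t:ent} follows.

\end{document}
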